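# Extensive Hyperchaos in the Time Delayed Piecewise Linear System of Lu and He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the first order piecewise linear delay equation of Lu and He, with constant forcing, is hyperchaotic in an explicit range of its coefficients whenever the product of the feedback strength $b$ and the delay $\tau$ is large. The equation then has a compact invariant set whose topological entropy lies between two positive multiples of $b$, independently of the delay. Every ergodic measure on this set has a number of positive Lyapunov exponents of order $b\tau$. The chaotic solutions are assembled from pulses given by a prolate spheroidal wave function. The nonlinearity is not modified, and no computer assistance is needed.

## 1. Introduction

A scalar equation with delay has an infinite dimensional phase space, so it can have many unstable directions. In simulations of the Mackey–Glass equation, Farmer [1982] found that the number of positive Lyapunov exponents grows linearly with the delay, while the entropy levels off. Lu and He [1996] reported chaos in a simpler equation with piecewise linear feedback, which Thangavel et al. [1998] studied with constant forcing. Senthilkumar and Lakshmanan [2005] computed its Lyapunov spectrum. They observed several positive exponents already at small delays, and more as the delay increases. All this evidence is numerical.

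Rigorous work has mostly concerned feedback functions designed for the purpose, such as step functions and their smoothings [an der Heiden & Walther, 1983] or specially shaped smooth functions [Lani-Wayda, 1999]. Recently Hénot et al. [2026] gave a computer-assisted proof of chaos in the Mackey–Glass equation itself. It holds near one set of parameter values and rests on a periodic orbit with one unstable multiplier. These results do not give Farmer's scaling, and we know of no proof of chaos for the equation of Lu and He.

In this paper we prove both parts of that scaling on an invariant set of the Lu–He equation, for all sufficiently large values of $b\tau$. Our solutions visit only branches of the feedback with slopes $1$ and $-3/2$, so no flat or steep piece is used.

Three ideas come from elsewhere. We regard a long delay equation as a field in two dimensions, as in Giacomelli and Politi [1996]. We arrest the drift of a lattice of pulses by choosing symbols, as Turaev and Zelik [2010] did for Ginzburg–Landau equations. We round real numbers to symbols by the rule of sigma–delta quantization [Daubechies & DeVore, 2003]. The main new difficulty is that the background is unstable, so the field of a pulse decays only like the inverse distance.

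The paper is arranged as follows. Sec. 2 states the theorem and treats the linear problem. Pulses are constructed in Sec. 3 and joined into lattices in Sec. 4. Entropy and Lyapunov exponents are estimated in Sec. 5, and Sec. 6 concludes.

## 2. The single cell delayed network

The equation is
$$\dot x(t)=-ax(t)+bf(x(t-\tau))+c, \tag{1}$$
where $f$ is odd, $p_1=0.8$, and
$$f(x)=\begin{cases}x,&0\le x\le p_1,\\ 2-1.5x,&p_1<x\le p_2,\\ 0,&x>p_2.\end{cases}$$

### 2.1 Fixed point and statement of the result

By symmetry we may take $c\le0$. Let $x^*=|c|/(b-a)$ be the fixed point on the middle branch, and put $d=p_1-x^*$. We assume
$$b>0,\qquad 0\le a\le b/40,\qquad 0<d\le\tfrac34(p_2-p_1). \tag{2}$$
For the continuous nonlinearity, $p_2=4/3$, the last condition reads $0.4\le |c|/(b-a)<0.8$. The values $p_2=1$ and $5/3$ used by Senthilkumar and Lakshmanan are also allowed.

**Theorem.** *Fix $0<\mu<1$. There are positive constants $T_0,h_0$ depending only on $\mu$, and an absolute constant $C_0$, with the following property. If (2) holds and $b\tau\ge T_0$, then Eq. (1) has a compact invariant set $\Lambda\subset C[-\tau,0]$ such that:*

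**a)** *For some $T\le T_0$ and every sequence $(s_l)\in\{0,1\}^{\mathbb Z}$, there is a solution in $\Lambda$ whose maximum on $[lT/b,(lT+20)/b]$ exceeds $p_1+d/2$ when $s_l=1$ and is below $p_1$ when $s_l=0$.*

**b)** *The topological entropy per unit time satisfies $h_0b\le h_{\rm top}(\Lambda)\le5b$.*

**c)** *For every ergodic invariant measure on $\Lambda$, the number $N_+$ of positive Lyapunov exponents, counted with multiplicity, satisfies*
$$\frac{\mu\,\tau}{\pi}\sqrt{b^2-a^2}\le N_+\le C_0\,b\tau .$$

By the variational principle, $\Lambda$ carries an ergodic measure of entropy at least $h_0b/2$, to which c) applies. Only the product $b\tau$ must be large. Hence any number of positive exponents occurs at any fixed delay, however short, when $b$ is large and (2) holds.

Put $x(t)=x^*+d\,u(bt)$, and from now on write $\tau$ for $b\tau$. Set $\alpha=a/b$, $\beta=5/2$ and $\Omega=\sqrt{1-\alpha^2}$. While $-1<u<7/3$, condition (2) keeps $x$ in $(-p_1,p_2)$, and Eq. (1) becomes
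$$Lu=\beta(u-1)_+,\qquad (Lu)(t)=u(t)-u'(t+\tau)-\alpha u(t+\tau). \tag{3}$$

### 2.2 Linear problem in the space-time plane

Write $t=n\tau+s$ and $u_n(s)=u(n\tau+s)$. Then $u$ is a function of $\zeta=(n,s)\in\mathbb Y=\mathbb Z\times\mathbb R$, and
$$(Lu)_n=u_n-(\partial_s+\alpha)u_{n+1}.$$
We call $n$ the *row*. Functions of $t$ are exactly the functions on $\mathbb Y$ invariant under the translation $(-1,\tau)$, and we call them *helical*. Convolutions on $\mathbb Y$ use counting measure times Lebesgue measure.

The symbol of $L$ is $D(\theta,\omega)=1-(\alpha+i\omega)e^{i\theta}$. It vanishes only at $\pm(\theta_0,\Omega)$, where $e^{i\theta_0}=\alpha-i\Omega$. Inverting $D$ gives a solution of $Lg=\delta_0$, whose transforms in $s$ are
$$\hat g_n=(\alpha+i\omega)^{-n}\mathbf 1_{|\omega|<\Omega}\quad(n\le0),\qquad \hat g_n=-(\alpha+i\omega)^{-n}\mathbf 1_{|\omega|>\Omega}\quad(n\ge1). \tag{4}$$
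In particular, convolution with $g_0$ is the projection $P$ onto the frequencies $|\omega|<\Omega$. Define
$$\Theta=\theta_0n+\Omega s,\qquad \mathcal D=\partial_n+e^{i\theta_0}\partial_s,\qquad E=\frac1{2\pi i\,(s-ne^{i\theta_0})}.$$
Then $L\cos\Theta=0$. On $\mathbb R^2$, $\mathcal D$ is a Cauchy–Riemann operator and $-\mathcal DE=\delta_0$.

**Lemma 1.** *The function $g$ is bounded, and $g=2\,\mathrm{Re}(e^{i\Theta}E)+O(|\zeta|^{-2})$ as $|\zeta|\to\infty$.*

*Proof.* The linear part of $D$ at $(\theta_0,\Omega)$ is the symbol of $-\mathcal D$. Its reciprocal, smoothly localized, contributes $e^{i\Theta}E$ up to a rapidly decaying term. The remainder has $j$-th derivatives of size $O(\mathrm{dist}^{-j})$. Its part at distance about $2^{-l}$ therefore contributes $O(4^{-l}(1+2^{-l}|\zeta|)^{-3})$, and these terms sum to $O(|\zeta|^{-2})$. The other zero gives the complex conjugate.

Away from the zeros, $1/D+e^{-i\theta}/(1+i\omega)$ is smooth, with all derivatives $O((1+|\omega|)^{-2})$. The added term is the transform of $e^{-s}\mathbf 1_{s>0}$ in row 1. Both contributions are bounded and decay rapidly. ∎

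The identity $\partial_sg_{n+1}=g_n-\alpha g_{n+1}$, valid away from the origin, shows that the expansion may be differentiated in $s$ when $|n|$ is large.

## 3. Localized pulses

### 3.1 An exact pulse

If $w$ is supported in row 0, then $u=\beta g*w$ solves (3) on $\mathbb Y$ exactly when $w=(u-1)_+$. In row 0 this says $u_0=\beta P(u_0-1)_+$. Differentiating turns it into the eigenvalue problem of Slepian and Pollak [1961]. We use their theorem that, for a bounded interval $I$, the eigenvalues of $\mathbf 1_IP\mathbf 1_I$ on $L^2(I)$ are simple.

**Lemma 2.** *There is an even function $w_*$, supported on an interval $I\subset(-2.2,2.2)$ of row 0, such that $U=\beta g*w_*$ satisfies $w_*=(U-1)_+$ and has the following properties.*

1. *$|U|<0.998$ outside $\{0\}\times(-3,3)$. On that segment $-0.998<U<2.3$, and $U_0(0)>1.7$.*
2. *$U=1$ only at the endpoints of $I$, where $U_0'\neq0$.*
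3. *$q:=\beta\int w_*e^{-i\Omega s}ds>0$.*
4. *The kernel of $1-\beta P\mathbf 1_I$ is spanned by $U_0'$.*

*Proof.* **a) The width.** For $0<\ell<\pi$, the operator on $L^2(0,1)$ with kernel $\sin(\ell xy)$ is symmetric and has a positive kernel. Its norm $\nu$ is thus an eigenvalue with a positive eigenfunction $\psi$, and $\nu$ is continuous in $\ell$.

The Hilbert–Schmidt bound gives $\ell\nu^2\le \ell/2-\mathrm{Si}(2\ell)/4$. At $\ell=2.1$ this is below $0.625$, since $\mathrm{Si}(4.2)>1.7$. The function $y$ is mapped to the spherical Bessel function $j_1(\ell x)$, and
$$j_1(z)\ge\frac z3\Big(1-\frac{z^2}{10}+\frac{z^4}{280}-\frac{z^6}{15120}\Big)>0\qquad(0<z\le2.15).$$
At $\ell=2.15$ it follows that
$$\ell\nu^2\ge3\ell\int_0^1j_1(\ell x)^2dx\ge\frac{\ell^3}3\Big(\frac13-\frac{\ell^2}{25}+\frac{3\ell^4}{1225}-\frac{4\ell^6}{42525}\Big)>0.634.$$
We can therefore fix $\ell\in(2.1,2.15)$ with $\ell\nu^2=\pi/5=\pi/(2\beta)$.

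**b) The profile.** Extend $\psi$ to $\mathbb R$ by its eigenvalue equation. Put $\rho(\omega)=\psi(\omega)/\omega$, normalized by $\rho(0)=1$. Then $\rho(\omega)$ is the mean of $\sin(\ell\omega y)/(\ell\omega y)$ for the probability density proportional to $y^2\rho(y)$ on $[0,1]$. So $\rho$ is positive and decreasing on $[0,1]$. Define
$$\phi(s)=\int_0^1\rho(\omega)\cos\omega s\,d\omega,\qquad\text{so that}\qquad\phi'(s)=-\nu\psi(s/\ell).$$
We have $\phi'<0$ on $(0,\pi]$. The second mean value theorem gives $|\phi(s)|\le1/|s|$.

Integration by parts shows that the Fourier transform of $(\phi-\phi(\ell))\mathbf 1_{|s|<\ell}$ is $2\ell\nu^2\rho=\pi\rho/\beta$. Let $w_*(s)$ be this function evaluated at $\Omega s$ and divided by $\phi(\ell)$. By (4),
$$\phi(\ell)\,U_n(s)=\mathrm{Re}\int(\alpha+i\Omega\omega)^{-n}\rho(\omega)e^{i\omega\Omega s}d\omega . \tag{5}$$
The integral is over $(0,1)$ for $n\le0$. For $n\ge1$ it is over $(1,\infty)$ and carries a minus sign. In particular $U_0(s)=\phi(\Omega s)/\phi(\ell)$.

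**c) Bounds on the profile.** Let $m_2,m_4$ be the second and fourth moments of the density in b). Since $\rho$ decreases, $m_2\le3/5$ and $m_4\le3/7$. Taylor's formula gives, on $[0,1]$,
$$\rho=1-k\omega^2+\rho_4,\qquad k=\ell^2m_2/6\le0.463,\qquad0\le\rho_4\le0.077\,\omega^4 .$$
Inserting this into the definition of $m_2$ gives
$$m_2\ge\frac{1/5-k/7}{1/3-k/5+0.011}>0.531,$$
and hence $k>0.39$. Integration now yields
$$0.845<\phi(0)<0.886,\qquad \|\psi\|:=\|\psi\|_{L^2(0,1)}<0.464 .$$
On $[0,1]$ we have $\cos\ell\omega\ge\cos2.15\omega>-0.548$. Also $\int_0^1\cos2.15\omega\,d\omega>0.389$ and $\int_0^1\omega^2\cos2.15\omega\,d\omega<-0.015$. Therefore
$$\phi(\ell)>0.389+0.39\cdot0.015-0.077\cdot0.548/5>0.386 .$$

**d) The other rows.** We bound the right side of (5).

- For $n=-1$, use $\int_0^1\sin^2\omega s\,d\omega<0.61$. The bound is $\alpha\phi(0)+\sqrt{0.61}\,\|\psi\|<0.385$.
- For $n\le-2$, the bound is $\int_0^1(\alpha^2+\omega^2)d\omega<0.334$.
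- For $n\ge1$, Plancherel's formula for the sine transform gives $\int_1^\infty\psi^2=(\beta-1)\|\psi\|^2$. The bound is $\Omega^{-1}\int_1^\infty|\psi|\omega^{-2}d\omega\le\|\psi\|/(\sqrt2\,\Omega)<0.33$.

All three are below $0.998\,\phi(\ell)$. Together with b) and c), this proves $w_*=(U-1)_+$ and properties 1 and 2. Property 3 follows from $\rho(1)>0$. Finally $U_0'=\beta P(\mathbf 1_IU_0')$, and the theorem of Slepian and Pollak gives property 4. ∎

### 3.2 Pulses on a weak wave

A *cell* on the wave $\eta\cos\Theta$ is a function $w^0$ supported in a *window* $K\subset\mathbb Y$, which consists of one or two segments of length 6. The function $u^0=\eta\cos\Theta+\beta g*w^0$ must satisfy three conditions.

- $w^0=(u^0-1)_+$, and $u^0$ crosses the level 1 transversally.
- $-0.999<u^0<2.31$ everywhere, and $u^0<0.999$ off $K$.
- With $J^0=\{u^0>1\}$, the operator $1-\beta g*\mathbf 1_{J^0}$ is invertible on $C(K)$.

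The *charge* of a function $w$ is $Q(w)=\beta\int e^{-i\Theta}w$.

For a small external field $e\in C(K)$, the equation $w=(\eta\cos\Theta+e+\beta g*w-1)_+$ on $K$ has a unique solution $W(e)$ near $w^0$. Put $W'=\mathbf 1_{J^0}(1-\beta g*\mathbf 1_{J^0})^{-1}$. Then
$$\|W(e)-W(\tilde e)-W'(e-\tilde e)\|_{L^1}\le C(\|e\|+\|\tilde e\|)\|e-\tilde e\|, \tag{6}$$
where $\|\cdot\|$ is the supremum norm. Both facts follow from the contraction principle. Indeed, by transversality, the difference quotient of $(u-1)_+$ between two functions near $u^0$ equals $\mathbf 1_{J^0}$ outside a set whose measure is of the order of their distance from $u^0$.

**Lemma 3.** *For some $\eta>0$ there are four cells, with charges $Q_1,\dots,Q_4$, such that:*

1. *Each window meets row 0 in one segment contained in $[-4,7]$, and $\max u^0>1.6$ on that segment.*
2. *$Q_1>0$, and every complex number is a nonnegative combination of $Q_2-Q_1$, $Q_3-Q_1$ and $Q_4-Q_1$.*
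3. *For the first cell there is a real $\kappa<1$ such that, for all $z\in\mathbb C$,*
$$Q\big(W'\,\mathrm{Re}(ze^{i\Theta})\big)=\frac{Q_1}\eta\,(\kappa\,\mathrm{Re}\,z+i\,\mathrm{Im}\,z). \tag{7}$$

*Proof.* A *crest* is a point where $\Theta\in2\pi\mathbb Z$. We look for one or two pulses, centred at $\zeta_i+(0,\varphi_i/\Omega)$, where $\zeta_1=0$ and $\zeta_2$ is a crest. In a coordinate centred on pulse $i$, write its profile as $U_0+\eta v_i$, with $v_i\in C^1[-3,3]$ and $\int v_iw_*'=0$.

For a pair, fix $\lambda=\lambda_0(1\pm i)$ with $\lambda_0>0$ small. Choose $\zeta_2=\zeta_2(\eta)$ so that $2qE(\zeta_1-\zeta_2)/\eta\to\lambda$ as $\eta\to0$. This is possible because every point is within a bounded distance of a crest. The two rows are then of order $1/\eta$ apart. For a single pulse put $\lambda=0$.

Near $U_0$, the map $u\mapsto(u-1)_+$ is continuously differentiable from $C^1[-3,3]$ to $L^1$. Divide the equations on the window by $\eta$. By Lemma 1 they converge as $\eta\to0$, together with their first derivatives in $(v_i,\varphi_i)$, to
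$$(1-\beta P\mathbf 1_I)v_i=\mathrm{Re}\big[e^{i(\Omega s+\varphi_i)}\big(1+(-1)^{i-1}\lambda e^{-i\varphi_{3-i}}\big)\big].$$
By Lemma 2, the range of the operator on the left consists of the functions orthogonal to $w_*'$. Since $q\ne0$, the solvability conditions are
$$\sin\varphi_1+\mathrm{Im}(\lambda e^{i(\varphi_1-\varphi_2)})=0,\qquad \sin\varphi_2-\mathrm{Im}(\lambda e^{-i(\varphi_1-\varphi_2)})=0 .$$

For a single pulse, the roots $\varphi_1=0$ and $\varphi_1=\pi$ are nondegenerate. They give cells 1 and 2, with limiting charges $q$ and $-q$. For a pair there is a nondegenerate root near $(0,0)$. At this root
$$\sin\varphi_1+\sin\varphi_2=-2\,\mathrm{Re}\,\lambda\,\sin(\varphi_1-\varphi_2)=4\,\mathrm{Re}\,\lambda\,\mathrm{Im}\,\lambda+O(|\lambda|^3).$$
The two choices of $\lambda$ give cells 3 and 4. Their limiting charges $q(e^{-i\varphi_1}+e^{-i\varphi_2})$ are close to $2q$ and have imaginary parts of opposite signs. Hence the spanning property holds for small $\eta$.

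The implicit function theorem now gives exact solutions for small $\eta$, at which the derivative in $(v_i,\varphi_i)$ is invertible. A null vector of $1-\beta g*\mathbf 1_{J^0}$ is continuously differentiable on $K$. Adding a suitable multiple of $\partial_su^0$ on each segment would make it a null vector of that derivative. So there is none, and the Fredholm alternative gives invertibility. The inequalities follow from Lemma 2, because $u^0$ is uniformly close to a translate of $U$ or to a sum of two distant translates.

By local uniqueness the first cell is even, so $Q_1=Q_1(\eta)$ is real. By translation invariance, the wave $\mathrm{Re}(Ae^{i\Theta})$ carries a pulse of charge $Q_1(|A|)A/|A|$. Differentiating at $A=\eta$ gives (7), with $\kappa=\eta Q_1'/Q_1$. Finally, $Q_1'$ stays bounded as $\eta\to0$, because $1-\beta P\mathbf 1_I$ is invertible on even functions. Thus $\kappa\to0$. ∎

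We fix $\eta$ and these cells. They persist under small changes of $\alpha$, with locally uniform bounds. By compactness, all constants below can be taken independent of $\alpha\in[0,1/40]$.

## 4. Lattices of pulses at long delay

We now place one cell at each site of a sparse lattice. The cells sustain a wave, and the wave fixes their positions. The phase of the wave is neutral and may drift. We shall correct it by occasionally replacing a cell of type 1 by another type.

### 4.1 Sites and carrier wave

Let $R$ be a large integer, let $\tau\ge R^3$, and put
$$r=R^{3/2},\qquad\varepsilon=R^{-1/4},\qquad\text{so that}\qquad R/r=r/R^2=\varepsilon^2 .$$
All constants, and all terms $o(1)$ as $R\to\infty$, are uniform in $\tau$ and in the choices made below.

Choose an integer $m$ with $R'=\tau/(mR-1)\in[R,2R]$, and let $T=RR'$. The points of $\mathbb Y$ with $t\in T\mathbb Z$ form a lattice with basis $(R,0)$, $(1,R')$ and covolume $T$. Its lines in the direction $(R,0)$ are called *columns*. Put
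$$M=\frac{2Q_1}{\eta T},\qquad\gamma=\frac{(1-\kappa)M}2,\qquad Y=\frac{\gamma t}\tau,\qquad\|v\|_\gamma=\sup e^{-Y}|v| .$$
Both $M$ and $\gamma$ are of order $R^{-2}$. The slow time $Y$ changes by $O(\varepsilon^2)$ over distances $O(r)$. Hence estimates for operators of range $O(r)$ hold in both $\|\cdot\|$ and $\|\cdot\|_\gamma$.

Choose $\omega_1$ within $O(1/\tau)$ of the positive root of $|\alpha+i\omega|=1-M$, such that $(\alpha+i\omega_1)e^{i\omega_1\tau}$ is real and positive. Let $\Theta_1=\omega_1t$. Then
$$Le^{i\Theta_1}=(M+O(1/\tau))e^{i\Theta_1},\qquad \Theta_1-\Theta=O(M|\zeta|)\pmod{2\pi}. \tag{8}$$

Fix a binary sequence $(s_l)$. Move the site $lT$ to a time at which $\Theta_1\in2\pi\mathbb Z$, chosen in $lT+[4,11]$ if $s_l=1$ and in $lT+[30,37]$ if $s_l=0$. Denote the resulting points of $\mathbb Y$ by $\zeta_j$.

A *pattern* $\sigma$ is a helical assignment of types $\sigma_j\in\{1,2,3,4\}$ to these points. We write $K_j,w_j^0,u_j^0,W_j$ for the data of the cell of type $\sigma_j$, translated to $\zeta_j$. Its charge is computed with $\zeta_j$ as the origin.

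### 4.2 Near and far fields

Take $\vartheta\in C_c^\infty(\mathbb R^2)$ equal to 1 near the origin. Put $\vartheta^r=\vartheta(\cdot/r)$, $G=\vartheta^rg$ and $\Xi=\delta_0-LG$. Lemma 1 gives
$$\|G\|_{L^1}\le Cr,\qquad\sum_{k\ne j}\sup_{K_j-K_k}|G|\le Cr/R^2=C\varepsilon^2 . \tag{9}$$
Direct calculation gives $\Xi_n=(\vartheta^r_{n+1}-\vartheta^r_n)g_n+(\partial_s\vartheta^r_{n+1})g_{n+1}$. By Lemma 1 and (8),
$$\Xi=2\,\mathrm{Re}(e^{i\Theta_1}\chi)+O(\varepsilon^2r^{-2}),\qquad\chi=E\,\mathcal D\vartheta^r . \tag{10}$$
Both $\Xi$ and $\chi$ are supported in $|\zeta|\le Cr$. The function $\chi$ is $r^{-2}$ times a fixed smooth function of $\zeta/r$, and $\int\chi=1$ because $-\mathcal DE=\delta_0$.

Consequently, if $f_j$ is supported in $K_j$ and $\|f_j\|_{L^1}\le C$, then
$$\beta\,\Xi*\sum_jf_j=2\,\mathrm{Re}\Big[e^{i\Theta_1}\sum_jQ(f_j)\chi(\cdot-\zeta_j)\Big]+O(\varepsilon^2M)=O(M). \tag{11}$$
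A Riemann sum also gives
$$\sum_j\chi(\cdot-\zeta_j)=T^{-1}(1+O(\varepsilon^2)). \tag{12}$$

Let $v$ be continuous and helical, with $\|v\|\le\varepsilon$. Define $w=\sum w_j$ by
$$w_j=W_j(e_j),\qquad e_j=\eta\cos\Theta_1-\eta\cos\Theta(\cdot-\zeta_j)+v+\beta\sum_{k\ne j}G*w_k\quad\text{on }K_j. \tag{13}$$
By (9), this system is a contraction with constant $O(\varepsilon^2)$ in both norms. Its solution satisfies $e_j=v+O(\varepsilon^2)$. Put
$$u=\eta\cos\Theta_1+v+\beta G*w. \tag{14}$$
At every point, $u=u_j^0+O(\varepsilon)$, where $\zeta_j$ is a nearest site. So $-1<u<7/3$ everywhere and $u<1$ off the windows. With (13), this gives $w=(u-1)_+$ everywhere. Therefore $u$ solves (3) exactly when
$$L(\eta\cos\Theta_1+v)-\beta\,\Xi*w=0 .$$
We write the left side as $\mathcal Lv+\mathcal C_\sigma+\mathcal E_\sigma(v)$, where
$$\mathcal L=L-\mathcal B,\qquad\mathcal Bv=\beta\,\Xi*\sum_jW'_{1,j}v,\qquad \mathcal C_\sigma=-2\,\mathrm{Re}\Big[e^{i\Theta_1}\sum_j(Q_{\sigma_j}-Q_1)\chi(\cdot-\zeta_j)\Big].$$
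Here $W'_{1,j}$ is the linear response of a cell of type 1 at $\zeta_j$. Thus $\mathcal B$ does not depend on $\sigma$, and its norm is $O(M)$. The term $\mathcal E_\sigma$ is the remainder.

### 4.3 Linear response of the lattice

**Lemma 4.** *On helical functions, $\mathcal L$ has a linear right inverse $\mathcal R$ with $\|\mathcal Rh\|_\gamma\le C\|h\|_\gamma/M$. The functions $\mathcal Rh$ are locally Lipschitz in $t$.*

*Proof.* Let $\|h\|_\gamma=M$, and put $H=2\chi*(e^{-i\Theta_1}h)$. This is a smooth helical function on $\mathbb R^2$, with $k$-th derivatives $O(Mr^{-k}e^Y)$. By (10),
$$\Xi*h=\mathrm{Re}(e^{i\Theta_1}H)+o(Me^Y).$$

Let $\mathcal K$ denote complex conjugation. Then
$$(-\mathcal D+\gamma\mathcal K)(\bar{\mathcal D}+\gamma\mathcal K)=\gamma^2-\mathcal D\bar{\mathcal D}.$$
After a linear change of variables, the right side is $\gamma^2-\Delta$. Its Green function and the gradient of that function are integrable. So $-\mathcal D+\gamma\mathcal K$ has a right inverse given by convolution with $\gamma\,\Gamma(\gamma\,\cdot)$, for a fixed integrable matrix kernel $\Gamma$.

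Apply this inverse to $e^{-Y}H$, and multiply the result by $e^Y$. The function $z$ so obtained satisfies
$$-\mathcal Dz+2\gamma\,\mathrm{Re}\,z=H+O(Me^Y/\tau),\qquad|\partial^kz|\le Cr^{-k}e^Y\quad(k\le2).$$
Moreover $z$ varies by $o(e^Y)$ over distances $O(r)$. This holds because $\gamma r\to0$ and translation is continuous in $L^1$.

Let $V=\mathrm{Re}(e^{i\Theta_1}z)$. Taylor expansion, (8) and $r^{-2}=o(M)$ give
$$LV=\mathrm{Re}[e^{i\Theta_1}(Mz-\mathcal Dz)]+o(Me^Y).$$
Equations (7), (11) and (12) give
$$\mathcal BV=\mathrm{Re}[e^{i\Theta_1}M(\kappa\,\mathrm{Re}\,z+i\,\mathrm{Im}\,z)]+o(Me^Y).$$
Since $M(1-\kappa)=2\gamma$, subtraction yields $\mathcal LV=\Xi*h+o(Me^Y)$. On the other hand,
$$\mathcal L(G*h)=h-\Xi*h-\mathcal B(G*h), \tag{15}$$
and $\|G*h\|_\gamma\le CrM=o(1)$. Thus $h\mapsto G*h+V$ is a right inverse up to an operator of norm $o(1)$. A Neumann series removes the error. ∎

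### 4.4 Control by the choice of cells

**Lemma 5.** *Let $h$ be helical, supported in $k+1\le Y\le k+2$, with $\|h\|\le\varepsilon M$. There is a pattern $\sigma$, of type 1 outside $k+\frac12\le Y\le k+\frac52$, such that*
$$\mathcal C_\sigma=-\Xi*h+O(\varepsilon^2M).$$
*Every disc of radius $r$ contains at most $C_1\varepsilon r^2/T$ sites of other types, where $C_1$ is a fixed constant.*

*Proof.* Let $c_j$ be the integral of $e^{-i\Theta_1}h$ over the lattice parallelogram of site $j$. Then $|c_j|\le C\varepsilon$. By (10),
$$\Xi*h=2\,\mathrm{Re}\Big[e^{i\Theta_1}\sum c_j\chi(\cdot-\zeta_j)\Big]+O(\varepsilon^2M).$$
By Lemma 3, we can write $c_j=\sum_{i=2}^4\pi_{ji}(Q_i-Q_1)$ with $0\le\pi_{ji}\le C\varepsilon$.

Go along each column through the stated range of $Y$, keeping three counters which start at zero. At site $j$, add $\pi_{ji}$ to counter $i$. If some counter is at least 1, assign the first such type and subtract 1 from its counter. Otherwise assign type 1.

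The counters remain nonnegative, and their sum is at most 4. Hence the partial sums of $Q_{\sigma_j}-Q_1-c_j$ along each column are bounded. Summation by parts against $\chi$ gives an error $O(r^{-2})$ per column. Only $O(r/R)$ columns are in range, so the total error is $O(1/(rR))=O(\varepsilon^2M)$. The bound on the counters also gives the bound on the number of sites. ∎

Call a pattern *admissible* if it satisfies the last assertion of Lemma 5.

**Lemma 6.** *For admissible patterns and $\|v\|,\|\tilde v\|\le\varepsilon$:*

1. *$\|\mathcal E_\sigma(v)\|\le C\varepsilon^2M$.*
2. *$\|\mathcal E_\sigma(v)-\mathcal E_\sigma(\tilde v)\|_\gamma\le C\varepsilon M\|v-\tilde v\|_\gamma$.*
3. *If $\sigma=\sigma'$ on $Y<k$, then $|\mathcal E_\sigma(v)-\mathcal E_{\sigma'}(v)|\le C\varepsilon^2Me^{Y-k}$.*

*Proof.* By (6) and (13), $w_j=w_j^0+W_j'v+O(\varepsilon^2)$ in $L^1$. By (8), (11), (12) and $\eta M=2Q_1/T$,
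$$L(\eta\cos\Theta_1)-\beta\,\Xi*\sum w_j^0=\mathcal C_\sigma+O(\varepsilon^2M).$$
Replacing $W_j'$ by $W'_{1,j}$ affects only a fraction $O(\varepsilon)$ of the sites in range, and so costs $O(\varepsilon M\|v\|)$. This proves 1.

For 2, the contraction (13) gives $e_j-\tilde e_j=v-\tilde v+O(\varepsilon^2e^Y\|v-\tilde v\|_\gamma)$. Now apply (6), (11) and the same count of sites.

For 3, restrict (13) to the sites with $Y<k$. The two patterns give the same system, apart from a forcing of size $O(\varepsilon^2)$ within distance $O(r)$ of $Y=k$. The weighted contraction shows that the fields $e_j$ differ by $O(\varepsilon^2e^{Y-k})$. Then (11) gives the claim for $Y\le k-1$. Elsewhere it follows from 1. ∎

### 4.5 Construction of the solutions

**Proposition.** *For large $R$ and every sequence $(s_l)$, there are an admissible pattern $\sigma$ and a function $v$ with $\|v\|\le\varepsilon$ such that (14) solves (3) on the whole line.*

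*Proof.* Fix an integer $k_0$, and let $\mathbf 1_k$ be the indicator of $k_0+1\le Y<k+1$. For $k=k_0,k_0+3,\dots$ we construct an admissible $\sigma$, of type 1 on $Y\ge k$, and a function $v$ with $\|v\|\le\varepsilon/4$, such that
$$\mathcal Lv+\mathcal C_\sigma+\mathbf 1_k\mathcal E_\sigma(v)=h,\qquad\|h\|\le\varepsilon M,\qquad\operatorname{supp}h\subset\{k+1\le Y\le k+2\}. \tag{16}$$
For $k=k_0$, take $v=h=0$ and type 1 everywhere. The passage from $k$ to $k+3$ has three steps.

**a) Cancel the residual by changing cells.** Insert the pattern of Lemma 5 in $k\le Y<k+3$. Call the result $\sigma'$, and put $v_1=v-G*h$. Here $\|G*h\|\le C\varepsilon^3$. Define
$$h_1=\mathcal Lv_1+\mathcal C_{\sigma'}+\mathbf 1_{k+3}\mathcal E_{\sigma'}(v_1).$$
By (15), (16) and Lemmas 5 and 6, $h_1$ vanishes for $Y>k+4$ and satisfies $|h_1|\le C\varepsilon^2Me^{Y-k}$.

**b) Remove the remaining error.** Let $\varsigma$ be a smooth function of $Y$ with values in $[0,1]$, equal to 1 for $Y\le k+4.3$ and to 0 for $Y\ge k+4.7$. Consider
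$$v_2=-\mathcal R\big(h_1+\mathbf 1_{k+3}[\mathcal E_{\sigma'}(v_1+\varsigma v_2)-\mathcal E_{\sigma'}(v_1)]\big).$$
By Lemmas 4 and 6, this is a contraction on the set $|v_2|\le\varepsilon^{3/2}e^{Y-k}$. Its solution satisfies $|v_2|\le C\varepsilon^2e^{Y-k}$. Also $\mathcal Lv_2$ vanishes for $Y>k+4$ and is $O(\varepsilon^2M)$.

**c) Cut off.** Take $v_1+\varsigma v_2$ as the new $v$. Since $\varsigma\mathcal Lv_2=\mathcal Lv_2$, the new residual is
$$h'=\mathcal L(\varsigma v_2)-\varsigma\mathcal Lv_2 .$$
It is supported in $k+4\le Y\le k+5$. In this region $v_2$ and $Lv_2$ are $O(\varepsilon^2)$, and hence so is $\partial_sv_2$. The cutoff has derivatives $O(\gamma)$, and $\mathcal B=O(M)$. Therefore $\|h'\|\le C\varepsilon^2M\le\varepsilon M$.

The change of $v$ in this passage is at most $C\varepsilon^2e^{Y-k}\mathbf 1_{Y\le k+5}$, with $C$ independent of $k$. Summing over all passages gives $\|v\|\le C\varepsilon^2\le\varepsilon/4$. This closes the induction.

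As $k\to\infty$, the patterns stabilize and the functions $v$ converge locally uniformly. The limit solves the equation on $Y\ge k_0+1$. Finally let $k_0\to-\infty$. The functions $v$ and $w_j$ are uniformly Lipschitz, there are only four types, and all the equations have finite range. A diagonal subsequence therefore converges to the required solution. ∎

## 5. Entropy and Lyapunov exponents

Let $\mathcal S$ be the closure, under locally uniform convergence, of all time translates of these solutions. It is compact. Let $\Lambda$ be the set of their segments of length $\tau$. Every $u\in\mathcal S$ still has the form (13)–(14), with the lattice and the carrier wave possibly translated independently. This affects none of the estimates.

Both $u$ and $u_j^0$ solve (3), so near $K_j$ they are close in $C^1$ as well as in $C^0$. Thus $u$ crosses 1 transversally, and $J=\{u>1\}$ differs from $J_j^0$ on $K_j$ by a set of measure $O(\varepsilon)$. It follows that the semiflow is differentiable at the points of $\Lambda$, with variational equation
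$$y'(t)+\alpha y(t)=\big(1-\beta\mathbf 1_J(t-\tau)\big)\,y(t-\tau),\qquad\text{that is,}\qquad Ly=\beta\mathbf 1_Jy. \tag{17}$$
Its time-$\tau$ operator is compact, injective and norm continuous on $\mathcal S$.

### 5.1 Symbolic dynamics and entropy

By Lemma 3 and the choice of the sites, the maximum of $u$ on $[lT,lT+20]$ exceeds $3/2$ when $s_l=1$. When $s_l=0$, this interval meets no window, so the maximum is below 1. This proves part a). It also gives $2^n$ orbits that are separated by $1/2$ within time $(n+1)T$. Hence
$$h_{\rm top}\ge\frac{\log2}T\ge\frac{\log 2}{2R^2}.$$

For the upper bound, the difference $y$ of two solutions in $\Lambda$ satisfies $|y'(t)|\le1.6\sup_{[t-\tau,t]}|y|$. Fix $\varrho>0$, and record the integers $\lfloor2u(j/4)/\varrho\rfloor$. Suppose two solutions have $\varrho$-close initial segments and the same records up to index $j$. By induction they remain $\varrho$-close up to time $(j+1)/4$. So each record can be continued in at most three ways, and $h_{\rm top}\le4\log3<5$. Restoring the time scale proves part b).

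### 5.2 Lower bound on the number of positive exponents

We use the multiplicative ergodic theorem of Mañé [1983] for continuous cocycles of injective compact operators. At almost every point it gives a measurable invariant splitting into a space of dimension $N_+$ and a closed complement on which growth is at most subexponential. A solution of (17) that decays exponentially as $t\to-\infty$ has no component in this complement. Every ergodic measure on $\Lambda$ lifts to one on $\mathcal S$. It therefore suffices to find enough such decaying solutions for each $u\in\mathcal S$.

**a) A linear estimate.** Let $y_0$ be continuous and compactly supported in $t$, and let $\|h\|_\gamma<\infty$. We claim that $Ly_1=\beta\mathbf 1_J(y_0+y_1)+h$ has a solution with
$$\|y_1\|_\gamma\le C\Big(\sup_{\cup K_j}e^{-Y}|y_0|+\|h\|_\gamma/M\Big). \tag{18}$$
To see this, put $y_1=v+\beta G*\tilde w$, where
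$$\tilde w_j=\mathbf 1_J(1-\beta g*\mathbf 1_J)^{-1}\Big(y_0+v+\beta\sum_{k\neq j}G*\tilde w_k\Big)\quad\text{on }K_j .$$
The operator in front equals $W_j'+O(\varepsilon)$, so this system is a contraction, like (13). It remains to solve $Lv=\beta\,\Xi*\tilde w+h$. As in Lemma 6, $\beta\,\Xi*\tilde w-\mathcal Bv$ has weighted norm at most
$$C\varepsilon M\|v\|_\gamma+CM\sup_{\cup K_j}e^{-Y}|y_0|.$$
Lemma 4 and a Neumann series now give (18).

**b) Approximate solutions.** Put $\omega_*=(1+\mu)\Omega/2$ and $N=\lceil(\log R)^2\rceil$. The real trigonometric polynomials $p$ of period $\tau$, with frequencies at most $\omega_*$, form a space of dimension at least $\omega_*\tau/\pi-1$. They satisfy the Bernstein–Szegő inequality $p'^2+\omega_*^2p^2\le\omega_*^2\|p\|^2$ [Borwein & Erdélyi, 1995, Sec. 5.1]. Hence $A=\partial_t+\alpha$ has norm at most $(\alpha^2+\omega_*^2)^{1/2}<1$ on this space.

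Require $p$ to vanish to order $2N$ at $t=0$, and at the midpoint of every window segment meeting $[-(N+1)\tau,0]$. These are $O(N^2\tau/T)=o(\tau)$ linear conditions. For large $R$, the remaining space has dimension at least $\mu\Omega\tau/\pi$.

Define $y_0=A^mp$ on $[-(m+1)\tau,-m\tau]$ for $0\le m\le N$, and $y_0=0$ elsewhere. This function is continuous. On $t\le-\tau$, $Ly_0$ vanishes except on $[-(N+2)\tau,-(N+1)\tau]$, where
$$|Ly_0|=|A^{N+1}p|\le\varepsilon M\|p\|.$$
On the windows, Taylor's formula gives $|y_0|\le3^N\|p\|/N!\le\varepsilon\|p\|$.

**c) Exact solutions.** Apply (18) with $h=-\mathbf 1_{t\le-\tau}Ly_0$. Since $\gamma N\to0$, we obtain $\|y_1\|_\gamma\le C\varepsilon\|p\|$. The function $y=y_0+y_1$ solves the delay equation (17) for $t\le0$, and it is $O(e^{\gamma t/\tau})$ as $t\to-\infty$. On $[-\tau,0]$ it differs from $p$ by at most $C\varepsilon\|p\|$. So the linear map from $p$ to this segment is injective, and
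$$N_+\ge\mu\Omega\tau/\pi .$$

### 5.3 Upper bound on the number of positive exponents

This is the usual volume estimate. The exponents are unchanged if we work in $\mathbb R\times L^2(-\tau,0)$, because the time-$\tau$ operator maps this space boundedly into $C[-\tau,0]$.

Let $\mathcal V$ be the integration operator on $L^2(0,\tau)$. Its singular values are $2\tau/((2j-1)\pi)$. Up to an operator of rank two and norm $O(\sqrt\tau)$, the time-$\tau$ operator of (17) is $(1+\alpha\mathcal V)^{-1}\mathcal V$ composed with a multiplication of norm at most $3/2$. Since $\mathcal V$ is accretive, $\|(1+\alpha\mathcal V)^{-1}\|\le1$.

The $j$-th singular value of the time-$\tau$ operator is therefore at most $C\tau/j$. It multiplies $k$-dimensional volumes by at most $(C\tau)^k/k!$, which is less than 1 for $k>eC\tau$. Hence $N_+\le C_0\tau$.

Fixing one sufficiently large $R$ and taking $T_0=R^3$ completes the proof of the theorem. ∎

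## 6. Conclusion

We have proved that the forced Lu–He equation is hyperchaotic throughout the range (2) once $b\tau$ is large. On one invariant set, the entropy stays bounded away from zero and infinity as the delay grows, while the number of positive Lyapunov exponents grows linearly. In this range, the hyperchaos that Senthilkumar and Lakshmanan inferred from simulations is thus a theorem, and it follows the scaling seen by Farmer.

The result has limits. The set $\Lambda$ is not claimed to be an attractor, and we have not computed $T_0$ or $h_0$. The ratios $b/a=1.2$ and $1.25$ of the earlier simulations lie outside (2), and the two cell network is not treated. The numerical bound $a\le b/40$ serves only to keep the other rows of the pulse below the break point in Lemma 2. Reaching those ratios by this method would need a different pulse.
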